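# An elementary proof of the concentration inequality for partial least squares with dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer, Krivobokova, Munk and de Groot bounded the error of early-stopped partial least squares under general temporal dependence. Their proof invokes Nemirovskii's theorem on conjugate gradients for ill-posed problems. We give a self-contained proof from the normal equations, the triangle inequality and the variance of a quadratic form. It keeps their model, moment assumptions, stopping rule and thresholds, and gives an explicit finite-sample bound in a stronger norm. It also corrects their description of the constant, which must contain a term of order $\|\Sigma^{-1}\|$, as we show by example.

## 1. The theorem, previous work, and what is new

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $P_j$ for the $j$th column of a matrix $P$. References to [1] are to its arXiv version and supplement.

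### Setting

The model of [1] is
$$
X=V(NP^\top+\eta_1F),\qquad y=V(Nq+\eta_2f).
$$
The parameters $P\in\mathbb R^{k\times l}$ (of rank $l\le k$), $q\in\mathbb R^l$, $\eta_1>0$ and $\eta_2\ge0$ are fixed. The matrix $V\in\mathbb R^{n\times n}$ is deterministic, symmetric and invertible.

The arrays $N\in\mathbb R^{n\times l}$, $F\in\mathbb R^{n\times k}$ and $f\in\mathbb R^n$ are independent. Each has i.i.d. entries with mean 0 and variance 1. The excess kurtoses $\kappa_N=EN_{11}^4-3$ and $\kappa_F=EF_{11}^4-3$ are finite. Put
$$
\Sigma=(PP^\top+\eta_1^2I)^{1/2},\qquad \beta=\Sigma^{-2}Pq,\qquad s=\|\Sigma^{-1}\|\le 1/\eta_1,
$$
$$
A=\frac{X^\top X}{\|V\|_F^2},\qquad b=\frac{X^\top y}{\|V\|_F^2},\qquad \rho=\frac{\|V^2\|_F}{\|V\|_F^2}.
$$

For $\nu\in(0,1]$, let $h=\rho/\sqrt\nu$, $\delta=hC_\delta$ and $\epsilon=hC_\epsilon$. The constants are those of [1]:
$$
\tfrac12C_\delta^2=\|P\|_F^4+\|P^\top P\|_F^2+4\eta_1^2\|P\|_F^2+k(k+1)\eta_1^4+\kappa_N\sum_j\|P_j\|^4+\kappa_Fk\eta_1^4,
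$$
$$
\tfrac12C_\epsilon^2=\|Pq\|^2+\|P\|_F^2\|q\|^2+\kappa_N\sum_j\|P_j\|^2q_j^2+H,
\qquad H=k\eta_1^2\|q\|^2+\eta_2^2\operatorname{tr}\Sigma^2 .
$$

The partial least squares (PLS) estimator $\hat\beta_i$ minimises $\|y-Xv\|$, or equivalently $v^\top Av-2b^\top v$, over
$$
v\in\mathcal K_i=\operatorname{span}(b,Ab,\dots,A^{i-1}b),
$$
and $\hat\beta_0=0$. Let $a\le k$ be the largest dimension of these spaces. For $1\le i\le a$ we have $\hat\beta_i=p_i(A)b$ for a unique polynomial $p_i$ of degree less than $i$.

Fix $\tau\ge1$ and $\zeta>0$. Let $a_0$ be the first $i\in\{1,\dots,a\}$ with
$$
\|A^{1/2}\hat\beta_i-A^{-1/2}b\|\le\tau(\delta\|\hat\beta_i\|+\epsilon). \tag{1}
$$
The stopping index is $a^*=a_0-1$ if $p_{a_0}(0)\ge\zeta/\delta$, and $a^*=a_0$ otherwise. If there is no such $i$, then $a^*=a$. Write $\hat\beta=\hat\beta_{a^*}$. Its definition for singular $A$ will not matter.

### The known result

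Theorem 2 of [1], the main theorem of that paper, assumes $\zeta<1/\tau$ and $\delta,\epsilon\to0$. The latter means $h\to0$. It states that, with probability at least $1-\nu$,
$$
\|\hat\beta-\beta\|\le c\,s\,\bigl(\epsilon+\delta\|\Sigma\|R+\epsilon\delta+\delta^2R\bigr),
\qquad R=\|\Sigma^{-1}\beta\|. \tag{2}
$$
This is the inequality of [1] with its $c_1(\nu)$ and $c_2(\nu)$ written out. The constant $c$ is not specified, and is said to depend asymptotically only on $\tau$ and $\zeta$.

### What we prove

Let $\kappa=\max(0,\kappa_N,\kappa_F)$ and $\gamma=h\sqrt{2k(k+1+\kappa)}$.

**Theorem 1.** *Suppose that*
$$
\gamma+\tau s\delta<1,\qquad \gamma+ks^2\delta/\zeta<1. \tag{3}
$$
*Then, with probability at least $1-\nu$,*
$$
\|\Sigma(\hat\beta-\beta)\|\le\frac{\tau+s}{1-\gamma-\tau s\delta}\,\bigl(\epsilon+\delta\|\beta\|\bigr). \tag{4}
$$
*In particular, if $h\to0$, then (3) holds eventually and (2) holds with $c=\tau+s+o(1)$.*

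Thus (2) holds for every model allowed in [1], without the two second-order terms and without the restriction $\zeta<1/\tau$. When $s\le1$, for example when $\eta_1\ge1$, one may take $c=\tau+1+o(1)$, which depends asymptotically on $\tau$ alone.

For unrestricted $s$, no proof can give a constant depending only on $\tau$ and $\zeta$.

**Proposition 2.** *For every $s>0$ there is a Gaussian model with $\|\Sigma^{-1}\|=s$ and $V=I$ that has the following property. For any $\tau$ and $\zeta$, if (2) holds for $\nu=1/2$ with constants $c=c_n$, then $\liminf c_n\ge s/7$.*

So the term $s$ in the constant, our only departure from the wording of [1], is necessary and has the right order. In the supplement of [1], the factors $\|\Sigma^{-1}\|$ appear in Lemma 1 but are omitted when that lemma is applied.

### Previous proofs and credit

The proof in [1] has four parts:

1. mean squared error formulas for $A$ and $b$;
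2. Fréchet expansions of $A^{1/2}$ and $A^{-1/2}$;
3. a reformulation as a conjugate gradient problem with a perturbed operator and a source condition;
4. the main theorem of Nemirovskii [2], which is quoted without proof and contains the main difficulty.

I know of no later proof of this theorem by a different route. Nemirovskii's method, a detailed analysis of orthogonal residual polynomials, is developed in Hanke's book [3]. It underlies the results for kernel and functional versions of the algorithm in [4, 5, 6]. Hucker and Reiß [7] streamline it for a known operator by interpolating between iterates. Finocchio and Krivobokova [8] instead use perturbation bounds for Krylov spaces, with i.i.d. data and a different stopping rule.

The new point here is that parts 2–4 can be replaced by one short lemma. Since $k$ is fixed and $\eta_1>0$, the problem is well posed. The backward step in the stopping rule is then not taken, and (1) itself says that $\hat\beta$ is close to the least squares estimator. We need no convergence estimate for the iteration and no comparison of successive iterates. Part 1 is replaced by a single variance formula, also proved below.

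The ingredients are classical. The expression of $p_i(0)$ as a sum of reciprocal roots appears, for example, in [3, 7]. Splitting the error into an iteration error in the energy norm and the error of the exact solution is standard in numerical analysis; see [9].

## 2. A deterministic lemma

Throughout, put $g=\Sigma^{-1}(b-A\beta)$.

**Lemma 3.** *Let $\gamma\ge0$, $\delta>0$ and $\epsilon\ge0$ be any numbers for which (3) holds. Let $b$ be any vector, and let $A$ be any symmetric matrix with $A\succeq(1-\gamma)\Sigma^2$. Then*
$$
(1-\gamma-\tau s\delta)\,\|\Sigma(\hat\beta-\beta)\|\le\tau(\epsilon+\delta\|\beta\|)+\|g\|.
$$

*Proof.* **Step 1: $\hat\beta$ satisfies (1).** This is trivial if $b=0$. Otherwise $A$ maps $\mathcal K_a$ bijectively onto itself, so $\hat\beta_a=A^{-1}b$ and $a_0$ exists.

Put $i=a_0$ and $\varphi(t)=1-tp_i(t)$. By the normal equations, $\varphi(A)b=b-A\hat\beta_i$ is orthogonal to $\mathcal K_i$. Let $\theta\in\mathbb C$ be a root of $\varphi$, and write $\varphi(t)=(t-\theta)\psi(t)$. Since $\psi\ne0$ has degree less than $i$, the vector $v=\psi(A)b$ is a nonzero element of the complex span of $\mathcal K_i$. Therefore
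$$
v^*(A-\theta I)v=v^*\varphi(A)b=0.
$$
So $\theta$ is real and $\theta\ge\lambda_{\min}(A)\ge(1-\gamma)/s^2$. Summing over the at most $k$ roots, with multiplicity, gives
$$
p_i(0)=-\frac{\varphi'(0)}{\varphi(0)}=\sum_\theta\frac1\theta\le\frac{ks^2}{1-\gamma}<\frac\zeta\delta .
$$
Hence $a^*=a_0$.

**Step 2: the triangle inequality.** Let $T=\Sigma A^{-1/2}$. Then $T^\top T\preceq(1-\gamma)^{-1}I$, so both $\|T\|$ and $\|TT^\top\|$ are at most $(1-\gamma)^{-1}$. Adding and subtracting $A^{-1}b$ gives
$$
\Sigma(\hat\beta-\beta)=T\bigl(A^{1/2}\hat\beta-A^{-1/2}b\bigr)+TT^\top g .
$$
By Step 1,
$$
(1-\gamma)\|\Sigma(\hat\beta-\beta)\|\le\tau(\delta\|\hat\beta\|+\epsilon)+\|g\|.
$$
Insert $\|\hat\beta\|\le\|\beta\|+s\|\Sigma(\hat\beta-\beta)\|$ and rearrange. ∎

## 3. Two second moments

**Lemma 4.** *In the model of Section 1,*
$$
E\|\Sigma^{-1}A\Sigma^{-1}-I\|_F^2\le\rho^2k(k+1+\kappa),
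\qquad
E\|g\|^2\le\tfrac12\rho^2s^2\bigl(C_\epsilon+C_\delta\|\beta\|\bigr)^2 .
$$

*Proof.* Let $d=l+k+1$ and define
$$
Z=(N,F,f)\in\mathbb R^{n\times d},\qquad B=(P,\eta_1I,0)\in\mathbb R^{k\times d},\qquad u=(q^\top,0,\eta_2)^\top\in\mathbb R^d.
$$
Put $W=V^2/\|V\|_F^2$ and $M=Z^\top WZ$. Then $\operatorname{tr}W=1$, $\|W\|_F=\rho$, $A=BMB^\top$ and $b=BMu$. With $U=\Sigma^{-1}B$ and $w=u-B^\top\beta$, we have
$$
UU^\top=I,\qquad Uw=0,\qquad \Sigma^{-1}A\Sigma^{-1}=UMU^\top,\qquad g=UMw .
$$

**The variance formula.** For independent variables $\xi_i$ with mean 0 and variance 1,
$$
\xi^\top Q\xi-\operatorname{tr}Q=\sum_iQ_{ii}(\xi_i^2-1)+\sum_{i<j}(Q_{ij}+Q_{ji})\xi_i\xi_j .
$$
The summands are uncorrelated, so the second moment of this expression is
$$
\|Q\|_F^2+\operatorname{tr}Q^2+\sum_{i:\,Q_{ii}\ne0}(E\xi_i^4-3)Q_{ii}^2 .
$$
Fourth moments are needed only where $Q_{ii}\ne0$.

Apply this to the entries of $Z$ with $Q=W\otimes\alpha\omega^\top$, where $\alpha,\omega\in\mathbb R^d$ and $\alpha_d=0$. For $j<d$, let $\kappa_j^+$ be the positive part of the excess kurtosis in column $j$ of $Z$. Since $\sum_tW_{tt}^2\le\rho^2$,
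$$
E(\alpha^\top M\omega-\alpha^\top\omega)^2\le\rho^2\Bigl(\|\alpha\|^2\|\omega\|^2+(\alpha^\top\omega)^2+\sum_{j<d}\kappa_j^+\alpha_j^2\omega_j^2\Bigr). \tag{5}
$$

Sum (5) over all ordered pairs $\alpha,\omega$ of rows of $U$. The right side becomes $\rho^2(k^2+k+\sum_{j<d}\kappa_j^+\|U_j\|^4)$. Since $\|U_j\|\le1$ and $\sum_j\|U_j\|^2=k$, the first claim follows.

Next take $\omega=w$ and sum (5) over the rows $\alpha$ of $U$:
$$
E\|g\|^2\le\rho^2\Bigl(k\|w\|^2+\sum_{j<d}\kappa_j^+\|U_j\|^2w_j^2\Bigr). \tag{6}
$$

**Comparison with $C_\epsilon$ and $C_\delta$.** As $l\le k$, every eigenvalue of $P^\top P+\eta_1^2I$ is an eigenvalue of $\Sigma^2$. Hence
$$
\|w\|^2=\|u\|^2-q^\top P^\top\Sigma^{-2}Pq
=\eta_2^2+\eta_1^2\,q^\top(P^\top P+\eta_1^2I)^{-1}q
\le\eta_2^2+s^2\eta_1^2\|q\|^2 .
$$
Together with $k\le s^2\operatorname{tr}\Sigma^2$, this gives $k\|w\|^2\le s^2H$. Also $\|U_j\|\le s\|B_j\|$ and $|w_j|\le|u_j|+\|B_j\|\|\beta\|$. By (6) and the Euclidean triangle inequality,
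$$
\frac{(E\|g\|^2)^{1/2}}{\rho s}\le
\Bigl(H+\kappa_N^+\sum_j\|P_j\|^2q_j^2\Bigr)^{1/2}
+\|\beta\|\Bigl(\kappa_N^+\sum_j\|P_j\|^4+\kappa_F^+k\eta_1^4\Bigr)^{1/2}.
$$
An excess kurtosis is at least $-2$, so $\kappa_N^+\le\kappa_N+2$ and $\kappa_F^+\le\kappa_F+2$. The first bracket is then at most $\frac12C_\epsilon^2$, because
$$
\|Pq\|^2+\|P\|_F^2\|q\|^2-2\sum_j\|P_j\|^2q_j^2=\sum_{i<j}\|q_jP_i+q_iP_j\|^2\ge0 .
$$
The second is at most $\frac12C_\delta^2$, because $\|P\|_F^4$ and $\|P^\top P\|_F^2$ are each at least $\sum_j\|P_j\|^4$, and $k(k+1)\ge2k$. ∎

## 4. Proof of Theorem 1

By Lemma 4 and Markov's inequality, each of the bounds
$$
\|\Sigma^{-1}A\Sigma^{-1}-I\|_F\le\gamma,\qquad \|g\|\le s(\epsilon+\delta\|\beta\|)
$$
fails with probability at most $\nu/2$. The first implies $A\succeq(1-\gamma)\Sigma^2$. When both hold, Lemma 3 gives (4).

Inequality (2) follows from (4), since $\|\hat\beta-\beta\|\le s\|\Sigma(\hat\beta-\beta)\|$ and $\|\beta\|\le\|\Sigma\|R$. If $h\to0$, then $\gamma,\delta\to0$. So (3) holds eventually, and the constant in (4) tends to $\tau+s$. ∎

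## 5. Proof of Proposition 2

Take $k=l=1$, $V=I$, standard normal entries, $P=\eta_1=1/(s\sqrt2)$ and $q=\eta_2=1$. With $\nu=1/2$,
$$
\Sigma=\frac1s,\qquad \beta=\frac s{\sqrt2},\qquad C_\epsilon=\frac{\sqrt5}{s},\qquad C_\delta=\frac2{s^2},\qquad h=\sqrt{\frac2n}.
$$
The right side of (2) is therefore $c_nn^{-1/2}\{\sqrt{10}+2+o(1)\}$.

Here $p_1(0)=1/A\to s^2$ in probability, while $\zeta/\delta\to\infty$. So $\hat\beta$ equals the least squares estimator $b/A$ with probability tending to one. The regression error $y_t-X_t\beta$ is independent of $X_t$ and has variance $3/2$. By the central limit theorem and Slutsky's lemma,
$$
\sqrt n(\hat\beta-\beta)\ \Rightarrow\ \mathcal N(0,\,3s^2/2).
$$

Suppose $c_n<s/7$ along a subsequence. Since $(\sqrt{10}+2)/7<3/4$, inequality (2) eventually implies $\sqrt n|\hat\beta-\beta|\le3s/4$ along it. The limiting density is at most $1/(s\sqrt{3\pi})$. The limiting probability of this event is thus at most $3/(2\sqrt{3\pi})<1/2$, a contradiction. ∎

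## 6. Complements

These remarks are not needed for Theorem 1. They show that the same two lemmas give the related statements in [1].

**The estimate imported from Nemirovskii.** The proof in [1] works with thresholds that are meant to satisfy
$$
\|A^{1/2}-\Sigma\|\le\delta,\qquad \|A^{-1/2}b-\Sigma\beta\|\le\epsilon .
$$
Suppose the rule is run with any thresholds for which these bounds hold, and $\delta\to0$. Then $\|A^{1/2}v\|\ge(1-s\delta)\|\Sigma v\|$ for all $v$, so Lemma 3 eventually applies with $\gamma=2s\delta$. Moreover,
$$
\|g\|=\bigl\|\Sigma^{-1}A^{1/2}(A^{-1/2}b-A^{1/2}\beta)\bigr\|\le(1+s\delta)(\epsilon+\delta\|\beta\|).
$$
This gives (2) with $c=\tau+1+o(1)$ for every $\Sigma$. So Lemma 3 also covers the other way of correcting [1], which changes the thresholds instead of the constant.

**Gaussian data.** It is remarked in [1] that for Gaussian data $\nu^{-1/2}$ can be improved to order $L=\log(2/\nu)$. Hypercontractivity [10, Chapter 5] states that a polynomial $Y$ of degree at most two in Gaussian variables satisfies $\|Y\|_{L^p}\le(p-1)\|Y\|_{L^2}$ for $p\ge2$. Minkowski's inequality extends this to vectors of such polynomials. Taking $p=2+L$ gives
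$$
\Pr\bigl\{\|Y\|>e(1+L)(E\|Y\|^2)^{1/2}\bigr\}\le\nu/2 .
$$
Use this in place of Markov's inequality in Section 4. Since $e(1+L)\le5\sqrt2\,L$, Theorem 1 holds with $h=5\rho\log(2/\nu)$ throughout.

**The corrected estimator.** Theorem 6 of [1] uses $A=n^{-1}X^\top\hat V^{-2}X$ and $b=n^{-1}X^\top\hat V^{-2}y$, where $\hat V^2$ is a covariance estimator with $\|V\hat V^{-2}V-I\|=O_p(r_n)$. Assume $n^{-1/2}\le r_n\to0$ and, as before, $\eta_1>0$.

Now $M=n^{-1}Z^\top V\hat V^{-2}VZ$, and
$$
\|M-n^{-1}Z^\top Z\|\le\|V\hat V^{-2}V-I\|\;n^{-1}\|Z\|_F^2=O_p(r_n).
$$
Combining this with Lemma 4 for $V=I$ shows that $\Sigma^{-1}A\Sigma^{-1}-I$ and $g$ are $O_p(r_n)$. For any positive thresholds $\delta,\epsilon=O(r_n)$, Lemma 3 with $\gamma=1/2$ gives $\|\hat\beta-\beta\|=O_p(r_n)$.
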